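\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Counting loxodromics by averaging over five loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gekhtman, Taylor and
Tiozzo: for a graph structure on a group acting on a hyperbolic space,
displacement and translation length are generically linear in the length of
the path. Both statements come from one inequality about five explicit words.
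The proof also yields an exponential rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $G$ acts by isometries on a hyperbolic space $X$, with no
properness assumption. In many examples the spheres in a Cayley graph of $G$
are listed by the paths in a finite directed graph. Describing a typical
element of $G$ then amounts to counting paths. Gekhtman, Taylor and Tiozzo
\cite{GTT2} found general conditions under which most long paths represent
loxodromic elements, and verified them for many graph products and relatively
hyperbolic groups.

The purpose of this paper is to give an elementary proof of their main theorem.
The only results we quote are the Perron--Frobenius theorem and the basic
properties of the Gromov boundary listed in Section \ref{sec:hyp}.

\subsection{General framework and results}

The terminology is that of \cite{GTT2}. A \textbf{graph structure}
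$(G,\Gamma)$ consists of a finite directed graph $\Gamma$ with edges labeled by
elements of $G$, and an initial vertex $v_0$ from which every vertex can be
reached. The product of the labels along a path $p$ is denoted $\ev(p)$. We
write $p$ for $\ev(p)$ inside group products and in the action on $X$. Let
$S_n$ be the set of paths of length $n$ that start at $v_0$.

Let $\lambda$ be the spectral radius of the adjacency matrix of $\Gamma$. We
always assume $\lambda>1$. The structure is \textbf{almost semisimple} if
$\#S_n/\lambda^n$ is bounded away from $0$ and $\infty$. (The spectral
condition given this name in \cite[Section 3.2]{GTT2} implies ours.) A
\emph{component} is a strongly connected component $C$ of $\Gamma$, and
$\lambda_C$ is the spectral radius of its adjacency matrix. Thus
$\lambda=\max_C\lambda_C$. When $\lambda_C=\lambda$, we call $C$ and its
vertices \emph{maximal}. The \emph{loop semigroup} $\Gamma_v\subseteq G$
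consists of the values of the closed paths based at $v$.

The translation length of $g\in G$ is $\tau_X(g)=\lim_n d(x,g^nx)/n$, where
$x\in X$ is a basepoint, fixed from now on. The element $g$ is
\emph{loxodromic} if $\tau_X(g)>0$. Two loxodromics are \emph{independent} if
they share no fixed point in $\partial X$, and a subgroup or subsemigroup is
\emph{nonelementary} if it contains such a pair.

\begin{definition}
Let $H<G$. The graph structure is
\begin{itemize}
\item \textbf{nonelementary} if $\Gamma_v$ is nonelementary for each maximal
vertex $v$;
\item \textbf{thick relative to} $H$ if each maximal vertex $v$ admits a finite
set $B\subseteq G$ with $H\subseteq B\Gamma_vB$;
\item \textbf{growth quasitight relative to} $H$ if there is $c>0$ with the
following property. For each $w\in H$, a proportion tending to $1$ of the paths
in $S_n$ have a subpath $p$ such that $w=a\,\ev(p)\,b$ for some $a,b\in G$ of
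word length at most $c$.
\end{itemize}
\end{definition}

About word length we use only that balls are finite.

\begin{theorem}\label{T:main}
Let $G$ act by isometries on a hyperbolic metric space $X$, and let
$(G,\Gamma)$ be a graph structure which is
\begin{enumerate}
\item nonelementary; or
\item thick relative to a nonelementary subgroup; or
\item almost semisimple and growth quasitight relative to a nonelementary
subgroup.
\end{enumerate}
Then there is $L>0$ such that, for each $\epsilon>0$, all but an exponentially
small proportion of the paths $p\in S_n$ satisfy:
\begin{itemize}
\item[(i)] $d(x,px)\ge Ln$;
\item[(ii)] $\tau_X(p)\ge d(x,px)-\epsilon n\ge (L-\epsilon)n$;
\item[(iii)] $p$ is loxodromic.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.6]{GTT2}. That theorem assumes in addition that
$G$ is countable, $X$ is separable, and $\Gamma$ is almost semisimple in all
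three cases. It concludes that (iii) and the lower bound $(L-\epsilon)n$ for
displacement and translation length hold with proportion tending to $1$.
Its statement does not specify $L$, but its proof does, and we recover that
value in Section \ref{sec:L}.

Here is the idea. At each maximal vertex we write down five loops of equal
length. Whatever precedes and follows them, three of the five produce almost no
cancellation, and these three gain more distance than the other two can lose.
Exchanging the loops permutes the paths being counted. It follows that most
paths move away from any prescribed point at linear speed, which gives (i).
For (ii) we cut the path as $p=ab$ and apply the same statement to $a$, $b$,
$a^{-1}$ and $b^{-1}$.

\subsection{Previous results}

The proof in \cite{GTT2} builds on the case of hyperbolic groups \cite{GTT1}.
It attaches a first-return random walk to each maximal vertex and applies the
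theorems of Maher and Tiozzo \cite{MT} on boundary convergence and drift. It
then passes through nonatomicity of harmonic measure and decay of shadows,
first for a Markov chain and then for the counting measure. None of these steps
occurs below.

The closest work in method is that of Boulanger, Mathieu, Sert and Sisto
\cite{BMSS} on independent increments. Corollary \ref{C:away} is a counting
version of their ``walking-away uniformly'' theorem, and the strategy of
proving such a statement by averaging over a Schottky set is theirs. Our five
words form a Schottky set of a particularly simple shape. The passage from a
uniformly positive expectation to an exponential bound appears in
Mathieu--Sisto \cite{MS} and Sunderland \cite{Sun}. Freezing all steps except
the Schottky ones is also the starting point of Gou\"ezel's method of pivotal
times \cite{Gou}, which Choi \cite{Choi} applied to counting. We need no
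pivotal times. Lemma \ref{L:chain} is a form of a lemma of Delzant \cite{Del}.
The use of Parry's Markov chain \cite{Par} for counting in groups follows
\cite{CF,GTT1}. From \cite{GTT2} we take the idea of cutting a path in two, the
scheme $(3)\Rightarrow(2)\Rightarrow(1)$, and the argument for
$(3)\Rightarrow(2)$.

The simplification has three sources. The average is taken directly over
blocks of a path, so there is no auxiliary random walk. One choice of weights
handles all components of $\Gamma$ together. Finally, translation length is
obtained from the same estimate as displacement, with no shadows or deviation
inequalities.

Exponential estimates are known in related settings. Cantrell and Sert
\cite{CS} prove them for Markovian products and for counting in hyperbolic
groups. Ding and Yang \cite{DY} prove them for arbitrary word metrics when the
action has two independent strongly contracting WPD elements.

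\section{Background material}

Throughout, $A$ is a positive constant that may change from line to line. It
never depends on the length $n$ or on the variable point $y\in X$.

\subsection{Graphs and Markov chains}\label{sec:graphs}

Let $V$ be the vertex set of $\Gamma$, and let $\Omega^n$ be the set of all
paths of length $n$, with any starting vertex. A path $p$ has length $\|p\|$
and terminal vertex $[p]$.

By Perron--Frobenius, the adjacency matrix of a component $C$ has a positive
eigenvector with eigenvalue $\lambda_C$. Choosing one for each component gives
a function $\rho\colon V\to(0,\infty)$ such that
\begin{equation}\label{E:PF}
\sum_{p}\rho([p])=\lambda_C^n\,\rho(v)\qquad(v\in C),
\end{equation}
where $p$ ranges over the paths of length $n$ that start at $v$ and stay in
$C$. If $C$ is maximal, then the formula
\[
\PP_v(w_n=p)=\lambda^{-n}\rho([p])/\rho(v)
\]
defines a Markov chain on $C$ started at $v$, whose first $n$ edges form the
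random path $w_n$. We write $\EE_v$ for its expectation. The probability of a
path depends only on its length and endpoints, and is comparable to
$\lambda^{-n}$. In particular $C$ contains at least $A^{-1}\lambda^n$ paths of
length $n$ starting at $v$. Prefixing a fixed path from $v_0$ to $v$ gives the
first inequality below, and the Jordan form of the adjacency matrix gives the
last:
\begin{equation}\label{E:growth}
A^{-1}\lambda^n\le \#S_n\le\#\Omega^n\le A(n+1)^{\#V}\lambda^n .
\end{equation}

Call a set of paths \textbf{negligible} if, for some $A$ and some
$0<\theta<\lambda$, it contains at most $A\theta^n$ paths of each length $n$.
A family of sets is \emph{uniformly} negligible if the same $A$ and $\theta$
work for all of them. A negligible set occupies an exponentially small
proportion of $S_n$, and contains $w_n$ with exponentially small probability.

\subsection{Hyperbolic spaces}\label{sec:hyp}

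Let $(y,z)_w=\frac12\big(d(w,y)+d(w,z)-d(y,z)\big)$ be the Gromov product.
Hyperbolicity means that, for some $\delta\ge0$,
\begin{equation}\label{E:hyp}
(y_0,y_2)_{y_3}\ge\min\{(y_0,y_1)_{y_3},\,(y_1,y_2)_{y_3}\}-\delta
\end{equation}
for all $y_0,\dots,y_3\in X$. A geodesic space with thin triangles satisfies
this condition. We use the following standard facts; see
\cite[Chapters 3 and 6]{DSU}.
\begin{itemize}
\item The space $X\cup\partial X$ is Hausdorff, isometries of $X$ extend to
homeomorphisms of it, and the Gromov product extends to it. If
$y_n\to\xi\in\partial X$, then $z_n\to\xi$ if and only if
$(y_n,z_n)_x\to\infty$. Two sequences in $X$ that converge to distinct boundary
points have bounded Gromov product.
\item A loxodromic $g$ fixes exactly two boundary points $g^+$ and $g^-$, and
$g^{\pm n}z\to g^\pm$ for every $z\in X$.
\end{itemize}
A nonzero power of a loxodromic $f$ is loxodromic with the same fixed points.
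Hence, if $f$ and $g$ are independent, then
\begin{equation}\label{E:distinct}
i\mapsto f^ig^+\quad\text{and}\quad i\mapsto f^ig^-
\quad\text{are injective on }\mathbb Z.
\end{equation}

\begin{lemma}\label{L:four}
If $d(y_0,y_2)\ge d(y_0,y_1)$ and $d(y_1,y_3)>d(y_2,y_3)+2\delta$, then
\[
d(y_0,y_3)\ge d(y_0,y_2)+d(y_1,y_3)-d(y_1,y_2)-2\delta .
\]
\end{lemma}

\begin{proof}
Written out, \eqref{E:hyp} says that
\[
d(y_0,y_2)+d(y_1,y_3)\le
\max\{d(y_0,y_1)+d(y_2,y_3),\ d(y_0,y_3)+d(y_1,y_2)\}+2\delta .
\]
By the hypotheses, the first entry of the maximum is too small.
\end{proof}

\begin{lemma}\label{L:chain}
Let $(x_i)_{i\ge0}$ be a sequence in $X$ such that
\[
d(x_{i-1},x_{i+1})>\max\{d(x_{i-1},x_i),\,d(x_i,x_{i+1})\}+2\delta
\]
for all $i\ge1$. Then, for all $i\ge1$,
\[
d(x_0,x_{i+1})-d(x_0,x_i)\ge d(x_{i-1},x_{i+1})-d(x_{i-1},x_i)-2\delta>0 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:four} to $x_0,x_{i-1},x_i,x_{i+1}$. Its first hypothesis is
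trivial for $i=1$ and holds by induction afterwards.
\end{proof}

For $g\in G$ and $y\in X$, set
\[
|g|=d(x,gx),\qquad \beta_y(g)=d(y,gx)-d(y,x).
\]
Thus $\beta_y(g)$ measures how far $g$ moves the basepoint away from $y$, and
$\beta_x(g)=|g|$. Let $D$ be the largest value of $|e|$ over the edges $e$ of
$\Gamma$. For $g,h\in G$ and any path $p$,
\begin{equation}\label{E:cocycle}
\beta_y(gh)=\beta_y(g)+\beta_{g^{-1}y}(h),\qquad
|\beta_y(p)|\le|p|\le D\|p\| .
\end{equation}

\section{Expected progress for the Markov chain}\label{sec:markov}

In this section and the next, the graph structure is assumed nonelementary.

\subsection{Five words}

\begin{lemma}\label{L:five}
Let $f,g\in G$ be independent loxodromics. For all sufficiently large $K$, the
elements
\[
s_j=f^{\,j}g^Kf^{\,4-j}\qquad(j=0,\dots,4)
\]
are distinct and satisfy
\begin{equation}\label{E:five}
\frac15\sum_{j=0}^4\beta_y(s_ju)\ge1\qquad
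\text{for all }y\in X\text{ and }u\in G .
\end{equation}
\end{lemma}

\begin{proof}
As $K\to\infty$ we have $s_jx\to f^jg^+$ and $s_j^{-1}x\to f^{j-4}g^-$. By
\eqref{E:distinct}, the $s_j$ are distinct for large $K$, and there is $R$,
independent of $K$, such that
\[
(s_ix,s_jx)_x\le R-\delta,\qquad (s_i^{-1}x,s_j^{-1}x)_x\le R-\delta
\qquad(i\ne j).
\]
Fix $y$ and $u$. By \eqref{E:hyp}, at most one $j$ has $(y,s_jx)_x>R$, and at
most one has $(ux,s_j^{-1}x)_x>R$. So there are three elements $s=s_j$ for
which both products are at most $R$, that is,
\[
d(y,sx)\ge d(y,x)+|s|-2R,\qquad d(x,sux)\ge|u|+|s|-2R .
\]
Once $K$ is so large that every $|s_j|$ exceeds $2R+2\delta$, Lemma
\ref{L:four} applies to the points $y,x,sx,sux$. It gives
\[
\beta_y(su)\ge|s|+|u|-4R-2\delta .
\]
For the other two elements we use only $\beta_y(su)\ge-|s|-|u|$. Each $|s_j|$
differs from $|g^K|$ by at most $4|f|$, so adding the five estimates yields
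\[
\sum_{j=0}^4\beta_y(s_ju)\ge|g^K|+|u|-20|f|-12R-6\delta .
\]
This is at least $5$ when $K$ is large, independently of $y$ and $u$.
\end{proof}

\subsection{Positive expectation}

\begin{proposition}\label{P:expect}
There is $N\ge1$ such that $\EE_v\,\beta_y(w_N)\ge2$ for every maximal vertex
$v$ and every $y\in X$.
\end{proposition}

\begin{proof}
At each maximal vertex choose two loops whose values are independent
loxodromics. After passing to powers, all of these loops have the same length.
Lemma \ref{L:five}, with one large $K$ for all vertices, then provides at each
maximal vertex $v$ a set $F_v$ of five loops satisfying \eqref{E:five}. All of
the new loops have the same length $\ell$.

Let $N=m\ell$ and cut $w_N$ into $m$ blocks of length $\ell$. Call a block
\emph{marked} if it lies in one of the sets $F_v$, and write
\[
w_N=u_0\,s_1u_1\,s_2u_2\cdots s_ku_k ,
\]
where $s_1,\dots,s_k$ are the marked blocks and the paths $u_i$ may be trivial.
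Given the earlier blocks, each block is marked with probability
$\pi=5\lambda^{-\ell}$. Therefore
\[
\EE_v\,k=\pi m\qquad\text{and}\qquad\EE_v\|u_0\|\le\ell/\pi .
\]

Now condition on $k$ and on $u_0,\dots,u_k$. This determines the vertex $v_i$
at which $s_i$ is based. The paths compatible with the conditioning are
obtained by choosing each $s_i$ freely in $F_{v_i}$. They have the same length
and endpoints, hence the same probability. So the $s_i$ are conditionally
independent and uniformly distributed. By \eqref{E:cocycle},
\[
\beta_y(w_N)=\beta_y(u_0)+\sum_{i=1}^k\beta_{y_i}(s_iu_i),
\qquad y_i=(u_0s_1u_1\cdots s_{i-1}u_{i-1})^{-1}y .
\]
The point $y_i$ does not involve $s_i$, so by \eqref{E:five} each term of the
sum has conditional expectation at least $1$. Hence
\[
\EE_v\,\beta_y(w_N)\ge\EE_v\big(k-D\|u_0\|\big)\ge\pi m-D\ell/\pi ,
\]
which is at least $2$ for large $m$.
\end{proof}

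\section{Generic paths for the counting measure}\label{sec:count}

\subsection{Genericity of linear progress}

We first convert an expectation over paths of one fixed length into a count of
paths of every length.

\begin{proposition}\label{P:count}
Let $N\ge1$ and $L>0$. Suppose that $\EE_v\,\beta_y(w_N)\ge LN+1$ for every
maximal vertex $v$ and every $y\in X$. Then the sets
$\{p:\beta_y(p)<L\|p\|\}$, for $y\in X$, are uniformly negligible.
\end{proposition}

\begin{proof}
Put $\varphi_y(p)=\beta_y(p)-L\|p\|$. Then
$\varphi_y(pq)=\varphi_y(p)+\varphi_{p^{-1}y}(q)$, and
$|\varphi_y|\le Q:=(D+L)N$ on paths of length $N$. For $0<t\le1/Q$ and a vertex
$v$ in a component $C$, consider
\[
Z(v,y)=\sum_{p}e^{-t\varphi_y(p)}\,\frac{\rho([p])}{\rho(v)},
\]
where $p$ ranges over all paths of length $N$ starting at $v$.

If $C$ is maximal, the paths that stay in $C$ contribute
\[
\lambda^N\,\EE_v\,e^{-t\varphi_y(w_N)}\le\lambda^N(1-t+t^2Q^2),
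\]
since $e^{-z}\le1-z+z^2$ for $|z|\le1$. If $C$ is not maximal, they contribute
at most $\lambda_C^Ne^{tQ}$, by \eqref{E:PF}. Fix $t$ so small that all these
bounds are less than $\lambda^N$, and then fix $0<\theta<\lambda$ such that
they are all less than $\theta^N$.

To deal with the paths that leave $C$, number the components $C_1,C_2,\dots$ so
that no edge leads to a component of smaller index. Multiply $\rho$ by $\eta^i$
on $C_i$, where $0<\eta<1$. The contribution of the paths that stay in $C$ is
unchanged. That of the finitely many other paths is $O(\eta)$, uniformly in
$y$. For small $\eta$ we therefore have $Z(v,y)\le\theta^N$ for all $v$ and
$y$.

Since this bound is uniform in $y$, it can be iterated. By induction on $j$,
the sum of $e^{-t\varphi_y(p)}\rho([p])$ over the paths of length $jN$ from $v$
is at most $\theta^{jN}\rho(v)$. Appending fewer than $N$ further edges costs a
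bounded factor, so
\[
\sum_{p\in\Omega^n}e^{-t\varphi_y(p)}\le A\theta^n\qquad\text{for all }n .
\]
Each path with $\varphi_y(p)<0$ contributes at least $1$ to this sum.
\end{proof}

\begin{corollary}\label{C:away}
There is $L>0$ such that the sets
\[
\{p:\beta_y(p)<L\|p\|\}\quad\text{and}\quad\{p:\beta_y(p^{-1})<L\|p\|\},
\qquad y\in X,
\]
are uniformly negligible.
\end{corollary}

\begin{proof}
For the first family, combine Propositions \ref{P:expect} and \ref{P:count}
with $L=1/N$. Neither proposition involves the initial vertex, so both also
apply to the graph obtained by reversing all edges and inverting their labels.
That graph has the same maximal components, and its loop semigroups
$\Gamma_v^{-1}$ at maximal vertices are nonelementary. This handles the second
family. Take the smaller of the two values of $L$.
\end{proof}

The case $y=x$ is conclusion (i) of Theorem \ref{T:main}.

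\subsection{Genericity of loxodromics}\label{sec:lox}

\begin{proposition}\label{P:tau}
For every $\epsilon>0$, the set $\{p:\tau_X(p)<|p|-\epsilon\|p\|\}$ is
negligible.
\end{proposition}

\begin{proof}
Choose $\alpha\in(0,1)$ with $D\alpha<\epsilon$. Cut each $p\in\Omega^n$ as
$p=ab$ with $\|a\|=\lfloor\alpha n\rfloor$, and let $m=\min\{\|a\|,\|b\|\}$,
which grows linearly in $n$. Taking products in $G$, we have
\begin{align*}
|ab|-|a|&=\beta_{a^{-1}x}(b), & |ba|-|a|&=\beta_{ax}(b^{-1}),\\
|ba|-|b|&=\beta_{b^{-1}x}(a), & |ab|-|b|&=\beta_{bx}(a^{-1}).
\end{align*}
In each right-hand side, the subscript depends on one piece of $p$ and the
argument on the other. Count the first piece by \eqref{E:growth} and the second
by Corollary \ref{C:away}. This shows that the number of $p\in\Omega^n$ for
which one of the four quantities is less than $Lm$ is at most
\[
A(n+1)^{\#V}\lambda^n(\theta/\lambda)^m ,
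\]
for some $\theta<\lambda$. Such paths form a negligible set. As soon as
$Lm>2\delta$, all the others satisfy
\begin{equation}\label{E:split}
\min\{|ab|,|ba|\}>\max\{|a|,|b|\}+2\delta .
\end{equation}

Inequality \eqref{E:split} is exactly the hypothesis of Lemma \ref{L:chain} for
the sequence
\[
x,\quad ax,\quad abx,\quad abax,\quad ababx,\quad\dots
\]
So the distance from $x$ increases along this sequence, and it increases by at
least $|ab|-|a|-2\delta$ between $(ab)^kax$ and $(ab)^{k+1}x$ for each
$k\ge0$. Consequently, for large $n$,
\[
\tau_X(p)\ge|ab|-|a|-2\delta\ge|p|-D\alpha n-2\delta\ge|p|-\epsilon n .
\qedhere
\]
\end{proof}

Together with (i), this gives (ii), and taking $\epsilon<L$ gives (iii).
Theorem \ref{T:main} is now proved under hypothesis (1).

\subsection{The value of $L$}\label{sec:L}

This subsection is not needed for Theorem \ref{T:main}. Set
\[
L_0=\min_{v\text{ maximal}}\ \liminf_{n\to\infty}\frac{\EE_v|w_n|}{n}.
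\]
For an almost semisimple graph, this is the smallest drift of the Markov chain,
which is the constant used in \cite{GTT2}.

\begin{proposition}
We have $L_0>0$, and Theorem \ref{T:main} holds with any $L\in(0,L_0)$.
\end{proposition}

\begin{proof}
Corollary \ref{C:away} with $y=x$ shows that $L_0>0$. Fix $L\in(0,L_0)$, choose
$\alpha\in(0,1)$ with $L+D\alpha<L_0$, and cut $p=ab$ as above. By the same
count, \eqref{E:split} and $\beta_y(a)\ge0$ both hold outside a set that is
negligible uniformly in $y$. When they hold, Lemma \ref{L:four} applied to
$y,x,ax,abx$ gives $\beta_y(p)\ge|p|-|a|-2\delta$. For all $p\in\Omega^n$ we
have $\beta_y(p)\ge|p|-2Dn$. Hence
\[
\EE_v\,\beta_y(w_n)\ge\EE_v|w_n|-D\alpha n-o(n)
\]
uniformly in $y$. The right side exceeds $Ln+1$ for large $n$, so Proposition
\ref{P:count} gives (i) for this $L$. Proposition \ref{P:tau} gives the rest.
\end{proof}

\section{Thick graph structures}

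We now show that hypothesis (2) implies hypothesis (1), beginning with a
standard way of recognizing loxodromics.

\begin{lemma}\label{L:lox}
Let $h_K\in G$ satisfy $h_Kx\to\xi$ and $h_K^{-1}x\to\zeta$, where $\xi$ and
$\zeta$ are distinct points of $\partial X$. Then $h_K$ is loxodromic for large
$K$, and $h_K^+\to\xi$ and $h_K^-\to\zeta$.
\end{lemma}

\begin{proof}
We have $|h_K|\to\infty$, while $(h_Kx,h_K^{-1}x)_x$ is bounded by some $R$.
For $h=h_K$ with $K$ large, it follows that $|h^2|\ge2|h|-2R>|h|+2\delta$.
Lemma \ref{L:chain} for the sequence $(h^ix)$ gives
\[
|h^{i+1}|-|h^i|\ge|h|-2R-2\delta>0\qquad(i\ge1).
\]
Thus $h$ is loxodromic, and $(hx,h^{i+1}x)_x\ge|h|-R-\delta$. Letting
$i\to\infty$, we see that $(h_Kx,h_K^+)_x\to\infty$ as $K\to\infty$, so
$h_K^+\to\xi$. The same argument applies to the inverses.
\end{proof}

\begin{proposition}\label{P:thick}
A graph structure that is thick relative to a nonelementary subgroup $H$ is
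nonelementary.
\end{proposition}

\begin{proof}
Let $v$ be maximal, let $B$ be finite with $H\subseteq B\Gamma_vB$, and let
$f,g\in H$ be independent loxodromics. We claim that for every finite set
$W\subseteq\partial X$, some loxodromic in $\Gamma_v$ has both of its fixed
points outside $W$. This suffices: apply the claim with $W=\emptyset$, and then
with $W$ the pair of fixed points just obtained.

By \eqref{E:distinct}, we can choose $i$ so that the finite set
$U=B^{-1}f^ig^+$ misses $W$, and then $j$ so that $Bf^jg^-$ misses $W\cup U$.
For each $K\ge1$ write
\[
f^ig^Kf^{-j}=b\,h_K\,b',\qquad h_K\in\Gamma_v,\quad b,b'\in B .
\]
Pass to a subsequence along which $b$ and $b'$ are constant. Then
$h_Kx\to b^{-1}f^ig^+$ and $h_K^{-1}x\to b'f^jg^-$. These two limits are
distinct and lie outside $W$, so the claim follows from Lemma \ref{L:lox}.
\end{proof}

\section{Relative growth quasitightness}

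It remains to show that hypothesis (3) implies hypothesis (2). We include the
argument of \cite[Proposition 7.2]{GTT2} for completeness. This is the only
place where almost semisimplicity is used.

\begin{proposition}\label{P:qt}
An almost semisimple graph structure that is growth quasitight relative to $H$
is thick relative to $H$.
\end{proposition}

\begin{proof}
Let $v$ lie in a maximal component $C$, and fix a path $\gamma$ from $v_0$ to
$v$. For large $n$, at least $A^{-1}\lambda^n$ paths in $S_n$ have the form
$\gamma q$ with $q$ contained in $C$, by Section \ref{sec:graphs}. Since
$\#S_n\le A\lambda^n$, their proportion in $S_n$ is bounded below.

Given $w\in H$, quasitightness therefore provides one such path with a subpath
$p$ satisfying $w=a\,p\,b$ in $G$, where $a$ and $b$ have word length at most
$c$. Write $p=p_1p_2$, where $p_1$ is a subpath of $\gamma$ and $p_2$ is a
subpath of $q$; either may be trivial. Choose paths $q_1,q_2$ in $C$, each of
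length at most $\#V$, such that $q_1p_2q_2$ is a loop at $v$. Then
\[
w=(a\,p_1q_1^{-1})\,(q_1p_2q_2)\,(q_2^{-1}b).
\]
The middle factor lies in $\Gamma_v$, and the outer factors lie in a finite set
that does not depend on $w$.
\end{proof}

Propositions \ref{P:qt} and \ref{P:thick} give
$(3)\Rightarrow(2)\Rightarrow(1)$, and case (1) was settled in Section
\ref{sec:lox}. Theorem \ref{T:main} follows.

\end{document}
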